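\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Global Solvability and the Major-Axis Rule for Freely Rotating\\ Nonlinear Viscoelastic Solids in Some Classes of Large Data}
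\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recently Jiang--Zhao showed that a large elasticity coefficient $\kappa$ produces global strong solutions with large velocity for stratified compressible Hookean viscoelastic fluids. We apply their mechanism to the major-axis rule of spacecraft and asteroid dynamics, which asserts that an isolated body with internal friction ends up spinning about its axis of greatest moment of inertia. To our knowledge this rule has not been proved for a three-dimensional nonlinear viscoelastic solid. We consider a frame-indifferent Kelvin--Voigt solid of arbitrary smooth shape with a traction-free boundary. For any viscosity and any angular momentum $M$, a unique global strong solution exists if $\kappa$ is large and the non-rigid part of the data is small relative to the viscosity. If the stored energy is analytic, or if the principal moments of inertia are distinct, every such solution converges to a steady rotation. For an open and dense set of these data, the final axis is an axis of greatest moment of inertia of the deformed body. For distinct moments the convergence is exponential, with a rate at least of order $\mu|M|^4/\kappa^2$, where $\mu$ is the viscosity coefficient.
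\end{abstract}
\begin{keyword}
Nonlinear viscoelasticity; Free rotation; Large initial velocity; Major-axis rule; Generic convergence.
\end{keyword}
\end{frontmatter}

\section{Introduction}

An isolated rigid body can tumble forever. A real body is flexed by its own tumbling, so it loses energy to internal friction while keeping its angular momentum. For a given angular momentum, a rigid body has the least energy when it spins about its axis of greatest moment of inertia. One therefore expects the \emph{major-axis rule}: apart from exceptional initial states, a free viscoelastic body tends to a steady rotation about that axis. The rule explains the unplanned flat spin of the satellite Explorer~1 \cite{BG}, and the fact that most asteroids do not tumble \cite{Pr,BS,EL}. In this paper we study it for the equations of nonlinear viscoelasticity of Kelvin--Voigt type:
\begin{equation}\label{model}
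\begin{cases}
y_{tt}=\dv(F\cS)&\mbox{in }\Omega,\\
F\cS n=0&\mbox{on }\partial\Omega,
\end{cases}
\qquad \cS:=\kappa W'(G)+\mu V(G)G_t .
\end{equation}
Here $\Omega\subset\R^3$ is the reference body, of unit density and with outer normal $n$. The unknown $y(x,t)$ is the position of the particle $x$, while $F:=\nabla y$ and $G:=(F^\top F-\mathbb I)/2$ are the deformation gradient and the strain. The function $W$ is the stored energy, $V$ is the viscosity tensor, and $\kappa,\mu>0$ are the elasticity and viscosity coefficients.

The stress in \eqref{model} is frame-indifferent. This is essential here, since otherwise rigid rotations would be damped \cite{An}. Global strong solvability of such systems for general data is a well-known open problem \cite{Ba}. Local strong solutions were constructed by Lewicka--Mucha \cite{LM}, and solutions near a stable equilibrium of a clamped body by Potier-Ferry \cite{PF}. Global weak solutions are available when the energy contains second gradients \cite{MR,BKS}. These works do not describe the long-time behavior of a free body with nonzero angular momentum, which approaches no equilibrium.

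The major-axis rule itself has been studied from several directions. The physical theory \cite{Pr,BS,EL} and Chernous'ko's asymptotic theory \cite{Ch} insert a quasi-static deformation into the energy balance. Steadily rotating elastic bodies were constructed in \cite{BeS}. The energy--momentum method of Simo--Posbergh--Marsden \cite{SPM} gives stability criteria for them, conditional on the existence of solutions; see \cite{BL,BKMR} for the effect of dissipation in beam models and in finite dimensions. Haus--Bambusi \cite{HB} applied LaSalle's principle to a viscoelastic satellite, taking the existence and compactness of orbits as hypotheses. The closest unconditional results concern \emph{rigid} bodies with an internal dissipative element. For a cavity filled with a viscous liquid, Disser--Galdi--Mazzone--Zunino \cite{DGMZ} proved convergence to a permanent rotation, and selection of the major axis for an explicit open set of data; see also Galdi \cite{Ga}. Arsenault--Mazzone \cite{AM} treated a rigid damper. We know of no proof, for \eqref{model}, that a tumbling body converges to a steady rotation or that the major axis is selected.

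Our starting point is an idea of Jiang--Jiang \cite{JJ}, developed by Jiang--Zhao \cite{JZ} for compressible viscoelastic fluids with a free interface. For large $\kappa$ the energy law makes the strain small even if the velocity is large. Higher derivatives are then controlled by a $\kappa$-weighted functional. Derivatives which preserve the boundary conditions are estimated by the energy method, and the others by a relaxation equation of the form $\mu\partial_t+\kappa$. We adapt this idea to a frame rotating with the body, and obtain global solutions with arbitrarily large angular momentum (Theorem \ref{thm1}). In contrast to \cite{JJ,JZ}, these solutions do not decay. We show that each of them converges to a steady rotation (Theorem \ref{thm2}), and that the major axis is selected generically (Theorem \ref{thm3}). When $W$ is analytic, no assumption is made on the shape of the body.

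\section{Main results}

\subsection{A model of free viscoelastic solids}

Let $\Omega$ be a bounded connected open set with smooth boundary and $\int_\Omega x\,\dd x=0$. The functions $W$ and $V$ are smooth near $0$ in the space $\mathrm{Sym}$ of symmetric $3\times3$ matrices, and $V(G)$ is a symmetric linear operator on $\mathrm{Sym}$. We always assume that
\begin{equation}\label{hyp}
W(0)=0,\quad W'(0)=0,\quad W''(0)\mbox{ and }V(0)\mbox{ are positive definite}.
\end{equation}
This covers the St.~Venant--Kirchhoff and compressible neo-Hookean materials, with a Newtonian viscous stress having positive shear and bulk viscosities. Isotropy is not required.

The total momentum and the angular momentum $M:=\int_\Omega y\times y_t\,\dd x$ are conserved. After a Galilean transformation we have $\int_\Omega y\,\dd x=0$.

\subsection{Reformulation in a co-rotating frame}

We write $\int:=\int_\Omega\dd x$ and define
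$$X^k:=\Big\{\varphi\in H^k(\Omega)^3~\Big|~\int\varphi=0,\ \int x\times\varphi=0\Big\}.$$
If $y$ is close to a rigid placement, let $R\in SO(3)$ be the rotation in the polar decomposition of $\int y\otimes x$. Then
$$y=Rz,\qquad z:=x+\eta,\qquad \eta\in X^0 .$$
This is Eckart's frame \cite{Ec}. Define the angular velocity $\omega$ by $R^\top R_t\alpha=\omega\times\alpha$, and the inertia tensor by $\sJ(\eta)\alpha:=\int z\times(\alpha\times z)$, with $\sJ_0:=\sJ(0)$. With $u:=\eta_t$, the velocity and the angular momentum in the rotating frame are
\begin{equation}\label{vm}
v:=R^\top y_t=u+\omega\times z,\qquad m:=R^\top M=\int z\times v=\sJ(\eta)\omega+\int\eta\times u .
\end{equation}
Thus $\omega$ and $v$ are functions of $(\eta,u,m)$. From now on $F:=\mathbb I+\nabla\eta$. This does not change $G$, and $G_t=\sym(F^\top\nabla u)$. Problem \eqref{model} becomes
\begin{equation}\label{main}
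\begin{cases}
\eta_t=u,\quad v_t+\omega\times v=\dv(F\cS)&\mbox{in }\Omega,\\
F\cS n=0&\mbox{on }\partial\Omega,\\
(\eta,u,m)|_{t=0}=(\eta^0,u^0,m^0),
\end{cases}
\end{equation}
with $\eta(t)\in X^0$. It implies $m_t=m\times\omega$, hence $|m|=|M|$. Conversely, a solution of \eqref{main} gives one of \eqref{model} after integrating the equation for $R$. A stationary solution $(\eta,0,m)$ of \eqref{main} is called a \emph{steady rotation}.

\subsection{Notations}

(1) $\|\cdot\|_k$ is the norm of $H^k(\Omega)$, $\|\cdot\|_\infty$ that of $L^\infty(\Omega)$, and $(\cdot,\cdot)$ is the $L^2$ product. $P$ is the $L^2$-orthogonal projection onto $X^0$. It subtracts an infinitesimal rigid motion, so it is bounded on every $H^k$ and on $W^{1,\infty}$.

(2) $X^{-1}$ is the dual of $X^1$. For $k=2,3$, $Y^k\subset X^{-1}$ consists of the functionals $\varphi\mapsto\int f\cdot\varphi+\int N:\nabla\varphi$ with $f\in H^{k-2}$ and $N\in H^{k-1}$, with the quotient norm.

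(3) The positive constants $c$, $C$, $c_0$, and those implicit in $\lesssim$ and $\approx$, depend only on $\Omega$, $W$ and $V$. Constants denoted by $C_*$ may depend on further parameters, which are specified when they occur.

(4) A \emph{strong solution} on a time interval $I$ satisfies
$$\eta\in C(I;X^3),\quad u\in C(I;X^2)\cap L^2_{\rm loc}(I;X^3),\quad u_t\in C(I;X^0)\cap L^2_{\rm loc}(I;X^1),\quad m\in C^1(I).$$

\subsection{Global solvability in some classes of large data}

Let $0<\mu\leqslant\sqrt\kappa$ and $\delta>0$. We call $(\eta^0,u^0,m^0)\in X^3\times X^2\times\R^3$ \emph{admissible} if it satisfies the compatibility condition $\cS|_{t=0}\,n=0$ on $\partial\Omega$ and
\begin{equation}\label{adm}
\|\eta^0\|_3^2+\mu^{-2}\big(\kappa\|\eta^0\|_2^2+\|u^0\|_1^2\big)+\kappa^{-1}\|u^0\|_2^2<\delta^2,\qquad |m^0|^3<\delta^2\mu^2\sqrt\kappa .
\end{equation}
The three theorems below hold for every $\delta\in(0,\delta_0]$, where $\delta_0>0$ depends only on $\Omega$, $W$ and $V$.

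\begin{thm}\label{thm1}
For all admissible data, \eqref{main} has a unique strong solution on $[0,\infty)$. For all $t\geqslant0$ it satisfies
\begin{align}
&\kappa\|\eta\|_1^2+\|u\|_0^2+|\omega|^2\lesssim E^0:=\kappa\|\eta^0\|_1^2+\|u^0\|_0^2+|M|^2,\label{est1}\\
&\|\eta\|_3^2+\mu^{-2}\|u\|_1^2+\kappa^{-1}\mu^{-2}\|u_t\|_0^2\lesssim\delta^2.\label{est2}
\end{align}
In particular $y(\cdot,t)$ is a $C^1$-diffeomorphism onto its image.
\end{thm}

\begin{rem}
Fix any $\mu>0$ and any $M$. An undeformed body set into rigid rotation ($\eta^0=u^0=0$) is admissible for all large $\kappa$. An arbitrary compatible $u^0$, with $\eta^0=0$, is admissible if $\mu$ and $\kappa\geqslant\mu^2$ are both large. We do not treat non-rigid velocities that are large compared with $\mu$. Replacing $(\mu,V)$ by $(\mu/\nu_0,\nu_0V)$, one may relax $\mu\leqslant\sqrt\kappa$ to $\mu\leqslant\nu_0\sqrt\kappa$ for any fixed $\nu_0$.
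\end{rem}

Let us indicate the proof. Estimate \eqref{est1} comes from the energy law, as in \cite{JZ}. Since the boundary is curved, we use only $\partial_t$ as a tangential derivative. All space derivatives are recovered from an operator version of the relaxation equation. Two features are absent from \cite{JZ}. The Coriolis force may be much stronger than the damping, so it has to be cancelled by the choice of multiplier. The centrifugal force does not decay, so the final differential inequality has a source term, which \eqref{adm} keeps small.

\subsection{Relaxation to the major axis}

For the long-time behavior we assume one of the following conditions:
\begin{enumerate}
\item[(A)] $W$ is real-analytic near $0$;
\item[(B)] $\sJ_0$ has three distinct eigenvalues.
\end{enumerate}

\begin{thm}\label{thm2}
Assume (A) or (B), and $M\neq0$. Every solution in Theorem \ref{thm1} converges to a steady rotation $(\eta^\infty,0,m^\infty)$ in $H^s\times H^{s-1}\times\R^3$ for all $s<3$. Moreover $\sJ(\eta^\infty)m^\infty=j\,m^\infty$ for some $j>0$, and
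\begin{equation}\label{inert}
\|y_t-j^{-1}M\times y\|_\infty\to0\quad\mbox{as }t\to\infty .
\end{equation}
Under (B), with $C_*$ depending on the solution,
\begin{equation}\label{rate}
\|\eta(t)-\eta^\infty\|_1+\|u(t)\|_0+|m(t)-m^\infty|\leqslant C_*\exp\big(-c_0\,\mu|M|^4\kappa^{-2}t\big).
\end{equation}
\end{thm}

\begin{thm}[Major-axis rule]\label{thm3}
Assume (A) or (B). Fix a nonzero value of $|M|$, and give the set $\cM$ of admissible data with $|m^0|=|M|$ the topology of $X^3\times X^2\times\R^3$. For all data in an open and dense subset of $\cM$, the number $j$ in Theorem \ref{thm2} is the largest eigenvalue of $\sJ(\eta^\infty)$.
\end{thm}

\begin{rem}
Exceptional data exist: under (B) there are admissible steady rotations about the other two principal axes. The exponent in \eqref{rate} has the order predicted in \cite{BS,Ch}. We prove it only as a lower bound for the decay rate.
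\end{rem}

\begin{rem}
By \eqref{vm} and \eqref{est1}, $|m_t-m\times\sJ_0^{-1}m|\lesssim\kappa^{-1/2}(E^0)^{3/2}$. So for bounded $E^0$ the motion tends, on bounded time intervals, to that of Euler's rigid body as $\kappa\to\infty$. The selection of the axis cannot be seen in this limit, since Euler's equations conserve energy.
\end{rem}

To prove Theorem \ref{thm2}, we compare the solution with the quasi-static deformation determined by its angular momentum. This deformation changes whenever $m$ moves, so tumbling forces dissipation. We turn this observation into a strict Lyapunov functional and apply \L ojasiewicz's inequality, in the manner of Haraux--Jendoubi \cite{HJ}. For Theorem \ref{thm3}, we show that the second variation of the functional is nonnegative at the limit of any solution whose neighbors have the same limit energy. This uses the density of the range of the linearized flow, an idea familiar from semilinear parabolic equations \cite{He}.

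The remaining sections are arranged as follows. Section \ref{sec3} puts \eqref{main} in a rescaled Hamiltonian form, and Section \ref{sec4} collects preliminary estimates. Theorems \ref{thm1}--\ref{thm3} are proved in Sections \ref{sec5}--\ref{sec7}.

\section{Rescaled Hamiltonian form}\label{sec3}

We take $\sqrt\kappa\,t$ as the new time, and divide $u$, $v$, $\omega$ and $m$ by $\sqrt\kappa$. This replaces $(\kappa,\mu)$ by $(1,\nu)$, where $\nu:=\mu/\sqrt\kappa\in(0,1]$. We use these variables in all proofs. With $\ell:=|M|/\sqrt\kappa=|m|$, condition \eqref{adm} reads
\begin{equation}\label{adm2}
\|\eta^0\|_2^2+\nu^2\|\eta^0\|_3^2+\|u^0\|_1^2+\nu^2\|u^0\|_2^2<\delta^2\nu^2,\qquad \ell<\sigma:=(\delta\nu)^{2/3}.
\end{equation}
We shall often use
\begin{equation}\label{sig}
\delta\nu\leqslant\sigma,\qquad\sigma^2\leqslant\delta\nu,\qquad\sigma^3=\delta^2\nu^2,\qquad\sigma^4\leqslant\delta^{8/3}\nu^2 .
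\end{equation}

Define $\cW(\eta):=\int W(G)$, and define $\cV(\eta):X^1\to X^{-1}$ by
$$\langle\cV(\eta)u,\varphi\rangle:=\int V(G)\sym(F^\top\nabla u):\sym(F^\top\nabla\varphi).$$
Then $\int F\cS:\nabla\varphi=\langle\cW'(\eta)+\nu\cV(\eta)u,\varphi\rangle$. Integrating by parts, we see that for $(\eta,u)\in X^3\times X^2$,
\begin{equation}\label{comp}
\cS n=0\mbox{ on }\partial\Omega\quad\Longleftrightarrow\quad\cW'(\eta)+\nu\cV(\eta)u\in X^0 .
\end{equation}
We put $\mathcal A:=\cW''(0)$ and $\mathcal B:=\cV(0)$.

Let $p:=Pv$, so that $v=p+w\times x$ for some $w\in\R^3$. The matrix $\sK(\eta)$ defined by $\sK(\eta)\alpha:=\int z\times(\alpha\times x)$ is symmetric, because $\int x\times\eta=0$. Computing $\int z\times v$ and $\int x\times v$, we find
\begin{equation}\label{wom}
w=\sK(\eta)^{-1}\Big(m-\int\eta\times p\Big),\qquad\omega=\sK(\eta)^{-1}\sJ_0w,\qquad u=p-P(\omega\times\eta).
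\end{equation}
For small $\eta$, formulas \eqref{vm} and \eqref{wom} define a smooth change of variables between $(\eta,u,m)$ and
$$U:=(\xi,m):=(\eta,p,m).$$
We use the two descriptions interchangeably. The total energy is the following analogue of the molecular Hamiltonian in \cite{Wa}:
$$\sH(U):=\tfrac12\|v\|_0^2+\cW(\eta)=\tfrac12\|p\|_0^2+\cW(\eta)+\tfrac12w\cdot\sJ_0w .$$
By \eqref{wom}, the variation of the last term in the direction $(\eta',p',m')$ is
$$\omega\cdot\Big(m'-\int\eta'\times v-\int\eta\times p'\Big).$$
Hence
\begin{equation}\label{DH}
D_\eta\sH=\cW'(\eta)+P(\omega\times v),\qquad D_p\sH=u,\qquad D_m\sH=\omega .
\end{equation}
Consequently \eqref{main} yields
\begin{equation}\label{ham}
\eta_t=u,\qquad p_t=-D_\eta\sH-\nu\cV(\eta)u,\qquad m_t=m\times\omega,
\end{equation}
which we abbreviate as $U_t=\mathbf F(U)$.

Conversely, \eqref{ham} implies that
\begin{equation}\label{weak}
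\int(v_t+\omega\times v)\cdot\varphi+\int F\cS:\nabla\varphi=0
\end{equation}
for $\varphi\in X^1$ and for constant $\varphi$. It also holds for $\varphi=\alpha\times z$, because $F\cS F^\top$ is symmetric and $\int z\times(v_t+\omega\times v)=m_t+\omega\times m=0$. These test functions span $H^1$, since $\sK(\eta)$ is invertible. So \eqref{main} and \eqref{ham} are equivalent. Finally, \eqref{DH} and \eqref{ham} give the energy law
\begin{equation}\label{law}
\ddt\sH=-\nu\langle\cV(\eta)u,u\rangle .
\end{equation}

\section{Preliminaries}\label{sec4}

\begin{lem}\label{lem41}
There is $r_0>0$ such that the following holds for $\|\eta\|_3\leqslant r_0$.
\begin{enumerate}
\item[(1)] The matrices $\sJ(\eta)$ and $\sK(\eta)$ are uniformly invertible, and $\cW(\eta)\approx\|\eta\|_1^2$. For $\varphi\in X^1$ and $e:=\sym(F^\top\nabla\varphi)$,
$$\langle\cW''(\eta)\varphi,\varphi\rangle\approx\langle\cV(\eta)\varphi,\varphi\rangle\approx\int W''(G)e:e\approx\|\varphi\|_1^2 .$$
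\item[(2)] Let $k=2,3$. Then $\cW'(\eta)\in Y^3$ and $\cV(\eta)\in\mathcal L(X^k,Y^k)$ depend smoothly on $\eta\in X^3$, and $\cV(\eta)$ is an isomorphism. The quantity $\mathcal N:=\cW'(\eta)-\mathcal A\eta+\nu(\cV(\eta)-\mathcal B)u$ satisfies
$$\|\mathcal N\|_{Y^k}\lesssim\|\eta\|_3\big(\|\eta\|_k+\nu\|u\|_k\big).$$
\item[(3)] The operator $\Lambda:=\mathcal B^{-1}\mathcal A$ is bounded on $X^2$ and $X^3$. There is an equivalent Hilbert norm $|\cdot|_3$ on $X^3$ whose inner product satisfies $2(\Lambda\varphi,\varphi)_3=\|\varphi\|_3^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{hyp}, Korn's inequality and $\|\nabla\eta\|_\infty\lesssim r_0$. Part (2) follows from Lemma \ref{A2}, since $H^2$ is an algebra and multiplies $H^1$ into itself.

By Lemma \ref{A2}, $\Lambda+\lambda$ is invertible on the complexification of $X^3$ whenever $\operatorname{Re}\lambda\geqslant0$. Thus $\Lambda$ is a bounded operator with spectrum in the open right half-plane, and $e^{-s\Lambda}$ decays exponentially. We take $|\varphi|_3^2:=\int_0^\infty\|e^{-s\Lambda}\varphi\|_3^2\,\dd s$.
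\end{proof}

Next we consider the linearized flow, in the triple $\X_+\subset\X\subset\X_-$ given by
$$\X_+:=X^1\times X^1\times\R^3,\qquad\X:=X^1\times X^0\times\R^3,\qquad\X_-:=X^1\times X^{-1}\times\R^3 .$$
Differentiating \eqref{ham}, we can write
\begin{equation}\label{DF}
D\mathbf F(U)=-\mathbf B(\eta)+\mathbf C_0+\mathbf C_1(U),
\end{equation}
where, for $Z=(Z_1,Z_2,Z_3)$,
$$\mathbf B(\eta)Z:=(0,\nu\cV(\eta)Z_2,0),\qquad\mathbf C_0Z:=(Z_2,0,0).$$
The operator $\mathbf C_1$ contains $\cW''(\eta)Z_1$, the term $\nu(D\cV(\eta)Z_1)u$, and the derivatives of the terms involving $\omega$. It maps $\X$ into $\X_-$. For $\|\eta\|_3,\|\eta'\|_3\leqslant r_0$ and $U,U'$ bounded in $\X$, we have
\begin{equation}\label{C1}
\begin{aligned}
&\|\mathbf C_1(U)\|\leqslant C_*(1+\|\nabla p\|_\infty),\qquad\|\mathbf B(\eta)-\mathbf B(\eta')\|\lesssim\|\nabla(\eta-\eta')\|_\infty,\\
&\|\mathbf C_1(U)-\mathbf C_1(U')\|\leqslant C_*(1+\|\nabla p\|_\infty)\big(\|U-U'\|_\X+\|\nabla(\eta-\eta')\|_\infty\big)+C_*\|\nabla(p-p')\|_\infty,
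\end{aligned}
\end{equation}
where $C_*$ depends on the bound in $\X$. Along a strong solution $U$, Lemma \ref{A4}(1) therefore defines the bounded solution operator $\Psi_U(t):\X\to\X$ of $Z_t=D\mathbf F(U)Z$.

\begin{lem}\label{lem42}
Let $U,U',U''$ be strong solutions on $[0,T]$, each satisfying $\|\eta\|_3\leqslant r_0$ and $\sup_t\|U\|_\X+\|p\|_{L^2(0,T;H^3)}\leqslant B$. Put $Z:=U'-U''$ and $r:=\sup_t(\|U'-U\|_\X+\|U''-U\|_\X)$. Then, with $C_*$ depending on $B$, $T$ and $\nu$,
\begin{align}
&\sup_t\|Z(t)\|_\X+\|Z\|_{L^2(0,T;\X_+)}\leqslant C_*\|Z(0)\|_\X,\label{lip}\\
&\sup_t\|Z(t)-\Psi_U(t)Z(0)\|_\X\leqslant C_*r^{1/6}\|Z(0)\|_\X .\label{lin}
\end{align}
\end{lem}
\begin{proof}
We have $Z_t=\bar{\mathbf A}Z$ with $\bar{\mathbf A}:=\int_0^1D\mathbf F(U''+\tau Z)\,\dd\tau$. So Lemma \ref{A4}(1) gives \eqref{lip}. By \eqref{agmon},
$$\sup_t\|\nabla(\eta'-\eta)\|_\infty+\|\nabla(p'-p)\|_{L^2(0,T;L^\infty)}\leqslant C_*r^{1/6},$$
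and the same holds for $U''$. Hence \eqref{C1} and \eqref{lip} bound $(\bar{\mathbf A}-D\mathbf F(U))Z$ in $L^2(0,T;\X_-)$ by $C_*r^{1/6}\|Z(0)\|_\X$. A second application of Lemma \ref{A4}(1) gives \eqref{lin}.
\end{proof}

We now construct the quasi-static deformation. The equation $D_\xi\sH(\xi,m)=0$ reads
$$\cW'(\eta)+P(\omega\times v)=0,\qquad p-P(\omega\times\eta)=0 .$$
Its left side maps $X^3\times X^3$ into $Y^3\times X^3$. Its derivative in $\xi$ at $(\xi,m)=0$ is the isomorphism $(\eta,p)\mapsto(\mathcal A\eta,p)$. The implicit function theorem gives a smooth solution $\xi^*(m)=(\eta^*(m),p^*(m))$ for small $m$, which is analytic under (A). Define
$$h(m):=\sH(\xi^*(m),m),\qquad g(m):=m\times\nabla h(m),\qquad\chi(m):=D\eta^*(m)g(m).$$
By \eqref{DH}, $\nabla h(m)$ is the value of $\omega$ at $(\xi^*(m),m)$. Therefore
\begin{equation}\label{Fstar}
\mathbf F(\xi^*(m),m)=(0,0,g(m)).
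\end{equation}
Let $S_\ell:=\{|m|=\ell\}$. The zeros of $g$ on $S_\ell$ are the critical points of $h|_{S_\ell}$, and they give steady rotations. We also put
$$\cU:=\big\{U~\big|~\|\eta\|_3,\ \|p\|_0,\ |m|\leqslant\delta^{1/2}\big\},\qquad\zeta=(\zeta_1,\zeta_2):=\xi-\xi^*(m),$$
and $\|\zeta\|^2:=\|\zeta_1\|_1^2+\|\zeta_2\|_0^2$.

\begin{lem}\label{lem43}
Let $\delta$ be small and $0<\ell=|m|\leqslant\delta^{1/2}$.
\begin{enumerate}
\item[(1)] We have $\|\eta^*\|_3\lesssim\ell^2$, $\|D\eta^*\|\lesssim\ell$, $\|Dp^*\|+\|D\chi\|\lesssim\ell^2$ and $\|\chi\|_0\approx\ell|g|$.
\item[(2)] For $U\in\cU$, we have $\sH(U)-h(m)\approx\|\zeta\|^2$ and
$$\|u-\zeta_2\|_0+|\omega-\nabla h(m)|\lesssim\delta^{1/2}\|\zeta\|,\qquad\langle D_\eta\sH,\zeta_1\rangle\geqslant c\|\zeta_1\|_1^2-C\delta^{1/2}\|\zeta\|^2 .$$
\item[(3)] Under (A) or (B), $h|_{S_\ell}$ has finitely many critical values. For each of them, say $h_c$, there is $\vartheta\in(0,1/2]$ such that $|h-h_c|^{1-\vartheta}\leqslant C_*|g|$ on $S_\ell$ wherever $|h-h_c|$ is small, with $C_*$ depending on $\ell$. Under (B), $|h-h_c|\lesssim\ell^{-2}|g|^2$ near each critical point with value $h_c$.
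\item[(4)] A critical point $m$ of $h|_{S_\ell}$ is an eigenvector of $\sJ(\eta^*(m))$. If the Hessian of $h|_{S_\ell}$ at $m$ is nonnegative, the eigenvalue is the largest one.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The energy is invariant under $(\eta,p,m)\mapsto(\eta,-p,-m)$. So $\eta^*$ and $h$ are even and $p^*$ is odd. With $\omega_0:=\sJ_0^{-1}m$, the Taylor expansions are
\begin{equation}\label{taylor}
\eta^*=-\mathcal A^{-1}P\big(\omega_0\times(\omega_0\times x)\big)+O(\ell^4),\qquad p^*=O(\ell^3),\qquad h=\tfrac12m\cdot\omega_0+O(\ell^4).
\end{equation}
They may be differentiated, which gives the upper bounds. For $\alpha\in\R^3$ and $\beta:=\sJ_0^{-1}\alpha$,
$$D\eta^*(m)\alpha=-\mathcal A^{-1}P(Ex)+O(\ell^3|\alpha|),\qquad E:=\beta\otimes\omega_0+\omega_0\otimes\beta-2(\beta\cdot\omega_0)\mathbb I .$$
The map $E\mapsto P(Ex)$ is injective on $\mathrm{Sym}$, and $|E|^2=2|\beta|^2|\omega_0|^2+6(\beta\cdot\omega_0)^2$. Hence $\|D\eta^*(m)\alpha\|_0\gtrsim\ell|\alpha|$.

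(2) The set $\cU$ is convex and contains $(\xi^*(m),m)$. By \eqref{wom}, on $\cU$ the quantities $w$, $D_\xi w$ and $D_\xi\omega$ are $O(\delta^{1/2})$, and $D_\xi^2w$ is bounded, as forms on $X^0\times X^0$. Thus $D^2_\xi(w\cdot\sJ_0w)=O(\delta^{1/2})$. The claims follow from Lemma \ref{lem41}(1), \eqref{DH} and Taylor's formula at $\xi^*(m)$.

(3) Note that $|g|$ is $\ell$ times the length of the gradient of $h|_{S_\ell}$. Under (A) we apply Lemma \ref{A3}. Under (B), by \eqref{taylor}, the function $\ell^{-2}h(\ell\,\cdot)$ on $S_1$ is $C^2$-close to the Morse function $\frac12m\cdot\sJ_0^{-1}m$. So $h|_{S_\ell}$ has six critical points, and the eigenvalues of its Hessian there have modulus $\approx1$. This gives the last claim, and the inequality with $\vartheta=1/2$.

(4) At $(\xi^*(m),m)$ we have $u=0$. So $m=\sJ_*\omega$ with $\sJ_*:=\sJ(\eta^*(m))$, and $m\times\omega=g=0$. This proves the first claim. For $m'\in S_\ell$, consider the state with deformation $\eta^*(m)$, with $u=0$ and with angular momentum $m'$. It lies in $\cU$, and its energy is the amended potential of \cite{SPM}. By (2),
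$$h(m')\leqslant\cW(\eta^*(m))+\tfrac12m'\cdot\sJ_*^{-1}m',$$
with equality at $m'=m$. Suppose that $\sJ_*$ has a unit eigenvector $\alpha\perp m$ with a larger eigenvalue. Then $h(m\cos\tau+\ell\alpha\sin\tau)\leqslant h(m)-a\sin^2\tau$ for some $a>0$, so the Hessian is not nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Define the energy and dissipation functionals
$$\cE:=\|u_t\|_0^2+\|u\|_1^2+\nu^2\|\eta\|_3^2,\qquad\cD:=\|u_t\|_1^2+\|u\|_2^2+\|\eta\|_3^2+\nu^2\|u\|_3^2 .$$
We consider a strong solution on $[0,T]$ with admissible data, under the \emph{a priori} assumption
\begin{equation}\label{prio}
\sup_{0\leqslant t\leqslant T}\cE(t)\leqslant\delta\nu^2 .
\end{equation}
In particular $\|\eta\|_3\leqslant\delta^{1/2}$ and $\|u\|_1\leqslant\delta^{1/2}\nu$. We write the acceleration as
\begin{equation}\label{ab}
a:=v_t+\omega\times v=b+2\omega\times u+\omega\times(\omega\times z),\qquad b:=u_t+\omega_t\times z .
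\end{equation}

\subsection{Basic energy estimates}

\begin{lem}\label{lem51}
If $\|\eta\|_3\leqslant\delta^{1/2}$ on $[0,T]$, then
$$\|\eta\|_1+\|v\|_0+\|u\|_0+|\omega|\lesssim\sqrt{\sH(0)}\lesssim\sigma,\qquad|\omega_t|+\|b-u_t\|_1\lesssim\sigma\|u_t\|_0+\sigma^2 .$$
\end{lem}
\begin{proof}
By \eqref{vm}, $\sH(0)\lesssim\|\eta^0\|_1^2+\|u^0\|_0^2+\ell^2\lesssim\sigma^2$. The first estimate follows from \eqref{law} and $\sK(\eta)\omega=\int x\times v$. Since $\int z\times a=0$ and $\int x\times u_t=0$, we have
$$\sJ(\eta)\omega_t=-\int\eta\times u_t-\int z\times\big(2\omega\times u+\omega\times(\omega\times z)\big).$$
This gives the second estimate.
\end{proof}

\begin{lem}\label{lem52}
Let $\cE_1:=\frac12\|b\|_0^2+\frac12\int W''(G)G_t:G_t$. Under \eqref{prio},
$$\ddt\cE_1+c\nu\|u_t\|_1^2\lesssim\delta^{1/2}\nu\cD+\delta^{8/3}\nu^3 .$$
\end{lem}
\begin{proof}
We have $(F\cS)_t\in L^2(0,T;L^2)$. So \eqref{weak} can be differentiated in time, $b_t$ belongs to $L^2(0,T;(H^1)')$, and $b$ is a legitimate test function. This gives
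\begin{equation}\label{tb}
\frac12\ddt\|b\|_0^2+\int(F\cS)_t:\nabla b=-\big(2\omega\times u_t+2\omega_t\times u+\partial_t(\omega\times(\omega\times z)),\,b\big).
\end{equation}
The main part of the Coriolis term cancels, since $(\omega\times u_t,b)=(\omega\times u_t,\omega_t\times z)$. By Lemma \ref{lem51} and \eqref{sig}, the right side of \eqref{tb} is bounded by
$$C(\sigma^2\|u_t\|_0+\sigma^3)(\|u_t\|_0+\sigma^2)\lesssim\delta\nu\cD+\delta^3\nu^3 .$$

The matrix $F^\top\nabla(\omega_t\times z)$ is antisymmetric. Hence, with $e:=\sym(F^\top\nabla u_t)$,
$$(F\cS)_t:\nabla b=(\nabla u\,\cS):\nabla b+\cS_t:e,\qquad G_{tt}=e+\nabla u^\top\nabla u .$$
Moreover $\cS_t=W''(G)G_t+\nu V(G)G_{tt}+O(\nu|\nabla u|^2)$. Therefore
$$\int\cS_t:e=\frac12\ddt\int W''(G)G_t:G_t+\nu\langle\cV(\eta)u_t,u_t\rangle+O\Big(\int|\nabla u|^3+\nu\int|\nabla u|^2|\nabla u_t|\Big).$$
By Sobolev's inequality, the remaining terms satisfy
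\begin{align*}
&\int|\nabla u|^3+\nu\int|\nabla u|^2|\nabla u_t|+\int|\nabla u||\cS||\nabla b|\\
&\qquad\lesssim\|u\|_1\Big(\|u\|_2^2+\nu\|u\|_3\|u_t\|_1+(\|\eta\|_3+\nu\|u\|_3)(\|u_t\|_1+\sigma^2)\Big)\lesssim\delta^{1/2}\nu(\cD+\sigma^4).
\end{align*}
We conclude by Lemma \ref{lem41}(1) and \eqref{sig}.
\end{proof}

\begin{lem}\label{lem53}
Let $\mathfrak E$ be the extension operator of Lemma \ref{A1}, and $\mathcal I:=(\mathfrak E\eta,\mathfrak Eu)_{H^2(\R^3)}$. Under \eqref{prio},
\begin{align}
&\nu^2\ddt|\eta|_3^2+c\nu\big(\|\eta\|_3^2+\nu^2\|u\|_3^2\big)\lesssim\nu\|u_t\|_1^2+\delta\nu\cD+\delta^{8/3}\nu^3,\label{nor1}\\
&\nu\|u\|_2\lesssim\|\eta\|_3+\|u_t\|_0+\sigma^2,\label{nor2}\\
&c\|u\|_2^2\leqslant\ddt\mathcal I+C\|\eta\|_3\|u_t\|_1,\qquad|\mathcal I|\lesssim\|\eta\|_3\|u\|_1 .\label{nor3}
\end{align}
\end{lem}
\begin{proof}
Equation \eqref{weak} gives $\mathcal A\eta+\nu\mathcal Bu=-Pa-\mathcal N$. This is the relaxation equation
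$$\nu\eta_t+\Lambda\eta=f:=-\mathcal B^{-1}(Pa+\mathcal N).$$
By Lemma \ref{lem41}(2), for $k=2,3$,
$$\|f\|_k\lesssim\|a\|_{k-2}+\delta^{1/2}(\|\eta\|_k+\nu\|u\|_k).$$
By \eqref{ab} and Lemma \ref{lem51},
$$\|a\|_0\lesssim\|u_t\|_0+\sigma^2,\qquad\|a\|_1\lesssim\|u_t\|_1+\sigma\|u\|_1+\sigma^2 .$$
Since $\nu\|u\|_k\lesssim\|\eta\|_k+\|f\|_k$, the case $k=2$ gives \eqref{nor2}. For $k=3$, Lemma \ref{lem41}(3) yields
$$\nu\ddt|\eta|_3^2+c\big(\|\eta\|_3^2+\nu^2\|u\|_3^2\big)\lesssim\|f\|_3^2 .$$
Absorbing the small terms and multiplying by $\nu$, we get \eqref{nor1}. Finally, \eqref{nor3} follows from $\eta_t=u$ and $|(\varphi,\psi)_{H^2(\R^3)}|\lesssim\|\varphi\|_{H^3(\R^3)}\|\psi\|_{H^1(\R^3)}$.
\end{proof}

\subsection{Stability estimates}

Let $\tilde\cE:=\cE_1+\theta\nu^2|\eta|_3^2-\theta^2\nu\mathcal I$. We first fix $\theta>0$ small, and then take $\delta$ small. By Lemmas \ref{lem51}--\ref{lem53},
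$$\tilde\cE+\sigma^4\approx\cE+\sigma^4\lesssim\cD+\sigma^4,\qquad\ddt\tilde\cE+c\nu\cD\lesssim\delta^{8/3}\nu^3 .$$
It follows that $\ddt\tilde\cE+c\nu(\tilde\cE+\cD)\lesssim\delta^{8/3}\nu^3$.

At $t=0$ we have $\|a\|_0=\|\dv(F\cS)\|_0\lesssim\|\eta^0\|_2+\nu\|u^0\|_2\lesssim\delta\nu$. So \eqref{ab} and Lemma \ref{lem51} give $\cE(0)\lesssim\delta^2\nu^2$, without using \eqref{prio}. Gronwall's inequality now yields the following conclusion.

\begin{pro}\label{pro51}
For small $\delta$, admissible data satisfy $\cE(0)\lesssim\delta^2\nu^2$. If \eqref{prio} holds, then
\begin{equation}\label{stab}
\cE(t)+\nu\int_t^{\min\{t+1,T\}}\cD\,\dd\tau\lesssim\delta^2\nu^2\quad\mbox{for }0\leqslant t\leqslant T .
\end{equation}
\end{pro}

In addition, we need a local result in which the smallness of $\eta^0$ does not depend on $\nu$.

\begin{pro}\label{pro52}
After decreasing $r_0$, independently of $\nu$, the following holds. If the data in $X^3\times X^2\times\R^3$ are compatible and $\|\eta^0\|_3\leqslant r_0/2$, then \eqref{ham} has a unique strong solution on some interval $[0,T]$. The time $T>0$ depends only on $\nu$ and on an upper bound for $\|u^0\|_2+|m^0|$.
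\end{pro}
\begin{proof}
Let $\mathbb E_T$ be the Banach space with norm
$$\|p\|_{\mathbb E}:=\|p_t\|_{C(X^0)}+\nu^{1/2}\|p_t\|_{L^2(X^1)}+\nu\|p\|_{C(X^2)}+\nu^{3/2}\|p\|_{L^2(X^3)}$$
on $[0,T]$, where $T\leqslant1$. Consider $p_t+\nu\mathcal Bp=\mathcal F$ with $p(0)=p^0\in X^2$, and assume that $p^1:=\mathcal F(0)-\nu\mathcal Bp^0\in X^0$. We solve the time-differentiated equation for $p_t$, with initial value $p^1$, by Lemma \ref{A4}(1). Then we use Lemma \ref{A2} and \eqref{trace}. This gives
\begin{equation}\label{maxreg}
\|p\|_{\mathbb E}\lesssim\|p^1\|_0+\nu\|p^0\|_2+\nu^{1/2}\|\mathcal F\|_{L^2(Y^3)}+\nu^{-1/2}\|\mathcal F_t\|_{L^2(X^{-1})} .
\end{equation}

Take $\bar p\in\mathbb E_T$ with $\bar p(0)=p^0$ and $\|\bar p\|_{\mathbb E}\leqslant B$. For large $B$ such functions exist, for example $P(e^{t\Delta}\mathfrak Ep^0)|_\Omega$. Below, $C_*$ depends on $B$, $\nu$ and the bound for the data. With $\bar p$ in place of $p$, the first and third equations of \eqref{ham} are ordinary differential equations in $X^3\times\R^3$. Their solution $(\eta,m)$ stays within $C_*\sqrt T$ of its initial value, and depends on $\bar p$ with Lipschitz constant $C_*\sqrt T$. Let $p$ solve the linear problem with
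$$\mathcal F:=-\nu(\cV(\eta)-\mathcal B)\bar p-\cW'(\eta)-P(\omega\times v)+\nu\cV(\eta)P(\omega\times\eta),$$
where $\omega$ and $v$ are computed from $(\eta,\bar p,m)$. By \eqref{comp}, $p^1\in X^0$.

The term $\nu(\cV(\eta)-\mathcal B)\bar p$ in $\mathcal F$ and the term $\nu(\cV(\eta)-\mathcal B)\bar p_t$ in $\mathcal F_t$ contribute at most $Cr_0\|\bar p\|_{\mathbb E}$ to \eqref{maxreg}. All other terms are bounded in $Y^3$ and $X^{-1}$, respectively, uniformly in time. Here we use $\||\nabla\eta_t||\nabla\bar p|\|_0\lesssim\|\eta_t\|_2\|\bar p\|_2$. So they contribute at most $C_*\sqrt T$. The same estimates for differences show that $\bar p\mapsto p$ has Lipschitz constant $Cr_0+C_*\sqrt T$. We choose $r_0$ small, then $B$ large, then $T$ small, and apply the contraction principle. Uniqueness follows from \eqref{lip}.
\end{proof}

For small $\delta$, \eqref{stab} strictly improves \eqref{prio}. Together with \eqref{nor2}, it bounds the quantities that determine the local existence time. Compatibility persists by \eqref{ham} and \eqref{comp}. A continuity argument gives the global solution. In the original variables, Lemma \ref{lem51} and \eqref{stab} become \eqref{est1} and \eqref{est2}. Since $\|\nabla\eta\|_\infty\lesssim\delta$ and $\Omega$ is a smooth bounded domain, $x+\eta$ is a diffeomorphism onto its image. This proves Theorem \ref{thm1}.

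For later use we note that these solutions stay in $\cU$. With $C_*$ depending only on $\nu$ besides $\Omega$, $W$ and $V$, they satisfy
\begin{equation}\label{unif}
\sup_{t\geqslant0}\Big(\|u(t)\|_2+\|U_t(t)\|_\X+\|p\|_{L^2(t,t+1;H^3)}\Big)\leqslant C_* .
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

From now on $\nu$ and $\ell>0$ are fixed, and $C_*$ may depend on them. On $\cU$ we define
$$\Gamma:=\big(\|\zeta\|^2+\ell^2|g(m)|^2\big)^{1/2},\qquad\Phi:=\sH+\theta_1\nu\,\big(\zeta_1,\zeta_2+\chi(m)\big).$$

\begin{lem}\label{lem61}
For a suitable constant $\theta_1>0$ and small $\delta$, every solution in Theorem \ref{thm1} satisfies
\begin{equation}\label{lyap}
\ddt\Phi\leqslant-c\nu\big(\|u\|_1^2+\Gamma^2\big),\qquad|\Phi-h(m)|\lesssim\Gamma^2 .
\end{equation}
\end{lem}
\begin{proof}
We use Lemma \ref{lem43}(1)--(2) throughout. First, $|m_t-g|\lesssim\ell\delta^{1/2}\|\zeta\|$. Consequently, in $L^2$,
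$$\partial_t\zeta_1=u-\chi+O(\delta^{1/2}\Gamma),\qquad\zeta_2+\chi=u+\chi+O(\delta^{1/2}\Gamma),\qquad\partial_t(\chi-p^*)=O(\delta^{1/2}\Gamma).$$
The first two relations give
$$(\partial_t\zeta_1,\zeta_2+\chi)\leqslant\|u\|_0^2-\|\chi\|_0^2+C\delta^{1/2}(\|u\|_0^2+\Gamma^2).$$
The third relation and \eqref{ham} give
$$\big(\zeta_1,\partial_t(\zeta_2+\chi)\big)\leqslant-c\|\zeta_1\|_1^2+C\nu\|u\|_1\|\zeta_1\|_1+C\delta^{1/2}\Gamma^2 .$$
Since $\|\chi\|_0\approx\ell|g|$ and $\|\zeta_2\|_0\lesssim\|u\|_0+\delta^{1/2}\Gamma$, we obtain
$$\ddt(\zeta_1,\zeta_2+\chi)\leqslant C\|u\|_1^2-c\Gamma^2 .$$
With \eqref{law} and small $\theta_1$, this proves the first inequality. The second follows from $\sH-h(m)\approx\|\zeta\|^2$.
\end{proof}

By \eqref{lyap}, $\Gamma^2$ is integrable on $(0,\infty)$. By \eqref{unif}, it is uniformly continuous. Hence $\Gamma\to0$. It follows that $\sH$, $\Phi$ and $h(m)$ have a common limit $\sH_\infty$, which is a critical value of $h|_{S_\ell}$.

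\begin{lem}\label{lem62}
Assume (A) or (B), and let $h_c$ be a critical value of $h|_{S_\ell}$. There are $\varepsilon_*,C_*>0$ with the following property. Every solution with data in $\cM$ and $\sH_\infty=h_c$ converges in $\X$ to a steady rotation $U^\infty=(\xi^*(m^\infty),m^\infty)$, and
\begin{equation}\label{trap}
\|U(t)-U^\infty\|_\X\leqslant C_*(\Phi(t)-h_c)^{\vartheta/2}\quad\mbox{whenever }\Phi(t)-h_c\leqslant\varepsilon_* .
\end{equation}
\end{lem}
\begin{proof}
Put $d:=\Phi-h_c\geqslant0$, and suppose that $d\leqslant\varepsilon_*\leqslant1$. If $\Gamma^2\leqslant\varepsilon_*$, then $|h(m)-h_c|\lesssim\varepsilon_*$. For small $\varepsilon_*$, Lemma \ref{lem43}(3) and \eqref{lyap} then give $d^{1-\vartheta}\leqslant C_*\Gamma$. If $\Gamma^2>\varepsilon_*$, this inequality is trivial.

Therefore $\Gamma\leqslant-C_*\ddt d^{\vartheta}$ as long as $d>0$. If $d$ vanishes at some time, $\Gamma$ vanishes afterwards. Since $|m_t|\leqslant C_*\Gamma$, the limit $m^\infty$ exists and $|m(t)-m^\infty|\leqslant C_*d(t)^\vartheta$. Also $g(m^\infty)=0$ and $h(m^\infty)=h_c$.

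Integrating \eqref{law} and \eqref{lyap} over $(t,\infty)$, we get $\sH-h_c\lesssim d$. Hence
$$\|\zeta\|^2\lesssim(\sH-h_c)+|h(m^\infty)-h(m)|\leqslant C_*d^\vartheta,$$
which proves \eqref{trap}.
\end{proof}

The convergence in $H^s\times H^{s-1}$ follows by interpolation with \eqref{stab} and \eqref{unif}. Lemma \ref{lem43}(4) gives $\sJ(\eta^\infty)m^\infty=jm^\infty$, so that $\omega-j^{-1}m\to0$. Since
$$y_t-j^{-1}M\times y=R\big(u+(\omega-j^{-1}m)\times z\big),$$
we obtain \eqref{inert}.

Under (B), Lemma \ref{lem43}(3) gives $\Phi-h_c\lesssim\ell^{-4}\Gamma^2$ for large $t$. Then \eqref{lyap} shows that $\Phi-h_c\leqslant C_*e^{-c\nu\ell^4t}$. We apply \eqref{trap} with $\vartheta=1/2$ and return to the original time. Since $\nu\ell^4\sqrt\kappa=\mu|M|^4\kappa^{-2}$, this gives \eqref{rate} and completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}\label{sec7}

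For a state $U$, let $\X_U:=\{Z\in\X~|~Z_3\cdot m=0\}$. Along a solution of the linearized problem, $m\cdot Z_3$ is constant. So $\Psi_U(t)$ maps $\X_{U(0)}$ into $\X_{U(t)}$. We first show that there are enough perturbations of the data, and that the flow does not lose them.

\begin{lem}\label{lem71}
Let $U^0\in\cM$. The tangent vectors at $U^0$ of smooth curves in $\cM$ are dense in $\X_{U^0}$.
\end{lem}
\begin{proof}
By \eqref{comp}, $f^0:=\cW'(\eta^0)+\nu\cV(\eta^0)u^0\in X^0$. Given $\varphi\in X^3$, $f\in X^0$ and $\alpha\perp m^0$, put
$$\eta^s:=\eta^0+s\varphi,\qquad u^s:=(\nu\cV(\eta^s))^{-1}\big(f^0+sf-\cW'(\eta^s)\big),\qquad m^s:=\ell\,\frac{m^0+s\alpha}{|m^0+s\alpha|}.$$
By Lemma \ref{lem41}(2), this is a smooth curve in $X^3\times X^2\times\R^3$. It lies in $\cM$ for small $s$, by \eqref{comp} and because the inequalities \eqref{adm2} are strict.

At $s=0$, the derivative of $u^s$ is $(\nu\cV(\eta^0))^{-1}f$ plus a term depending only on $\varphi$. The space $\cV(\eta^0)^{-1}X^0$ is the domain of a self-adjoint operator in $X^0$, so it is dense. This proves the claim in the variables $(\eta,u,m)$. The derivative of the change to $(\eta,p,m)$ is an automorphism of $\X$ that fixes the last component, so the claim holds in these variables too.
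\end{proof}

\begin{lem}\label{lem72}
For every solution $U$ in Theorem \ref{thm1} and every $T>0$, the space $\Psi_U(T)\X_{U(0)}$ is dense in $\X_{U(T)}$.
\end{lem}
\begin{proof}
Since $m\cdot Z_3$ is conserved, it suffices to show that $\Psi_U(T)\X$ is dense in $\X$. Let $Z^T$ be orthogonal to this space. By Lemma \ref{A4}(1), we can solve the adjoint problem
$$-Z_t+\mathbf BZ=\mathbf C_0^*Z+\mathbf C_1^*Z,\qquad Z(T)=Z^T .$$
By duality $Z(0)=0$.

The operator $\mathbf C_1^*$ maps $\X_+$ into $\X$, with norm in $L^2(0,T)$. On the other hand $\mathbf C_0^*Z=(0,\mathcal RZ_1,0)$, where $\mathcal R:X^1\to X^{-1}$ is the Riesz map. We remove this term by a substitution. Let
$$\Theta(t):=(\nu\cV(\eta(t)))^{-1}\mathcal R\in\mathcal L(X^1),\qquad\tilde Z:=(Z_1,Z_2-\Theta Z_1,Z_3).$$
The norms of $\mathbf B_t$ and $\Theta_t$ are bounded by $C_*\|\nabla u\|_\infty\in L^2(0,T)$. Since $-\partial_tZ_1=(\mathbf C_1^*Z)_1$, we find
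$$-\tilde Z_t+\mathbf B\tilde Z=\mathbf C_1^*Z+\big(0,\Theta_tZ_1-\Theta(\mathbf C_1^*Z)_1,0\big).$$
The right side is a linear function of $\tilde Z$, bounded in $\X$ by $k(t)\|\tilde Z\|_{\X_+}$ with $k\in L^2(0,T)$. Also $\tilde Z(0)=0$. After reversing time, Lemma \ref{A4}(2) gives $\tilde Z\equiv0$. Hence $Z^T=0$.
\end{proof}

Now fix a critical point $\bar m$ of $h|_{S_\ell}$. Let $\bar U:=(\xi^*(\bar m),\bar m)$, and let $\mathsf h$ be the Hessian of $h|_{S_\ell}$ at $\bar m$. We have $\bar U\in\cM$, because $u=0$ at $\bar U$ and $\|\eta^*\|_3\lesssim\sigma^2\leqslant\delta^{4/3}\nu$. Let $\Pi$ be the orthogonal projection of $\X$ onto $\X_{\bar U}$, and put $\Psi:=\Psi_{\bar U}(1)$. In the rest of this section $C_*$ and $c_*$ are positive constants that may depend on $\bar m$.

For $Z\in\X_{\bar U}$, we put $\hat Z:=(Z_1,Z_2)-D\xi^*(\bar m)Z_3$ and
\begin{align*}
[Z]^2&:=\|\hat Z\|^2+\ell^2|Dg(\bar m)Z_3|^2,\\
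Q(Z)&:=\tfrac12\mathsf hZ_3\cdot Z_3+\tfrac12D_\xi^2\sH(\bar U)[\hat Z,\hat Z]+\theta_1\nu\big(\hat Z_1,\hat Z_2+D\chi(\bar m)Z_3\big).
\end{align*}

\begin{lem}\label{lem73}
For all $Z\in\X_{\bar U}$,
\begin{equation}\label{Qin}
|Q(Z)|\leqslant C_*[Z]^2,\qquad\|\Psi Z-Z\|_\X\leqslant C_*[Z],\qquad Q(\Psi Z)+c_*[\Psi Z]^2\leqslant Q(Z).
\end{equation}
\end{lem}
\begin{proof}
Since $g(\bar m)=0$, we have $Dg(\bar m)Z_3=\bar m\times\mathsf hZ_3$ and $D\chi(\bar m)=D\eta^*(\bar m)Dg(\bar m)$. So $[Z]$ is equivalent to the distance from $Z$ to
$$\mathcal K:=\big\{(D\xi^*(\bar m)\alpha,\alpha)~\big|~\alpha\perp\bar m,\ \mathsf h\alpha=0\big\},$$
and the first inequality holds. Differentiating \eqref{Fstar}, we see that $D\mathbf F(\bar U)$ vanishes on $\mathcal K$. Thus $\Psi_{\bar U}(t)$ is the identity on $\mathcal K$. This gives the second inequality. By the semigroup property it also gives $[\Psi Z]\leqslant C_*[\Psi_{\bar U}(t)Z]$ for $0\leqslant t\leqslant1$.

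Let $U\in\cU$ with $|m|=\ell$ tend to $\bar U$ in $\X$. By \eqref{agmon}, $\nabla\eta$ then converges uniformly. Hence Taylor's formula gives
$$\Phi(U)-h(\bar m)=Q(\Pi(U-\bar U))+o(\|U-\bar U\|_\X^2),\qquad\Gamma(U)=[\Pi(U-\bar U)]+o(\|U-\bar U\|_\X).$$
Let $Z$ be the tangent vector of a curve in $\cM$ through $\bar U$, and let $U^s$ be the corresponding solutions. By Lemma \ref{lem42}, $(U^s-\bar U)/s\to\Psi_{\bar U}(\cdot)Z$ in $C([0,1];\X)$. We integrate \eqref{lyap} for $U^s$ over $(0,1)$, divide by $s^2$, and let $s\to0$. This gives
$$Q(\Psi Z)+c\nu\int_0^1[\Psi_{\bar U}(t)Z]^2\,\dd t\leqslant Q(Z).$$
The third inequality follows for such $Z$, and then for all $Z$ by Lemma \ref{lem71}.
\end{proof}

\begin{pro}\label{pro71}
Assume (A) or (B). Suppose that $\sH_\infty$ is constant on a neighborhood of $U^0$ in $\cM$, and that the solution $U$ with data $U^0$ converges to $\bar U$. Then $\mathsf h\geqslant0$.
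\end{pro}
\begin{proof}
Let $\varepsilon>0$ be small. Choose $t_0$ so large that $\Phi(U(t_0))-h(\bar m)<\varepsilon_*$ and the right side of \eqref{trap} at $t_0$ is less than $\varepsilon$. Let $U^s$ be the solutions issuing from any smooth curve in $\cM$ through $U^0$. For small $s$ they have the same limit energy as $U$. By \eqref{lip}, $U^s(t_0)\to U(t_0)$ in $\X$, and $\Phi$ is continuous on $\cU$ for this norm. So \eqref{trap} and the monotonicity of $\Phi$ give, for small $s$,
\begin{equation}\label{stay}
\|U(t)-\bar U\|_\X+\|U^s(t)-\bar U\|_\X\lesssim\varepsilon\quad\mbox{for all }t\geqslant t_0 .
\end{equation}

Consider the bounded sequence $Z^n:=\Pi(U^s-U)(t_0+n)$, $n\geqslant0$. Since $(m^s-m)\cdot(m^s+m)=0$, \eqref{stay} implies that
$$\|(1-\Pi)(U^s-U)\|_\X\leqslant C_*\varepsilon\|U^s-U\|_\X\quad\mbox{for }t\geqslant t_0 .$$
We apply \eqref{lin} on each interval $[t_0+n,t_0+n+1]$, with reference solution $\bar U$. By \eqref{unif} the constants do not depend on $n$. With $\epsilon:=\varepsilon^{1/6}$, we obtain
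$$\|Z^{n+1}-\Psi Z^n\|_\X\leqslant C_*\epsilon\|Z^n\|_\X .$$
By \eqref{Qin}, it follows that
\begin{align}
&Q(Z^{n+1})+c_*[Z^{n+1}]^2\leqslant Q(Z^n)+C_*\epsilon\|Z^n\|_\X^2,\label{d1}\\
&\|Z^{n+1}-Z^n\|_\X\leqslant C_*\big([Z^n]+\epsilon\|Z^n\|_\X\big).\label{d2}
\end{align}

For $\lambda\in(1/2,1)$, the sums
$$\Sigma_1:=\sum_{n\geqslant1}\lambda^n[Z^n]^2,\qquad\Sigma_2:=\sum_{n\geqslant0}\lambda^n\|Z^n\|_\X^2$$
are finite. Multiplying \eqref{d1} by $\lambda^{n+1}$, summing, and using $|Q|\leqslant C_*[\cdot]^2$, we get
$$c_*\Sigma_1\leqslant\lambda Q(Z^0)+C_*(1-\lambda)\Sigma_1+C_*\epsilon\Sigma_2 .$$
We fix $\lambda$ so close to $1$ that $C_*(1-\lambda)\leqslant c_*/2$. Summing \eqref{d2} and applying Young's convolution inequality with the weight $\lambda^{n/2}$, we find
$$\Sigma_2\leqslant C_*\big(\|Z^0\|_\X^2+\Sigma_1+\epsilon^2\Sigma_2\big).$$
For small $\epsilon$, the last two inequalities give
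\begin{equation}\label{Qlow}
Q(Z^0)\geqslant-C_*\epsilon\|Z^0\|_\X^2,
\end{equation}
where $C_*$ is independent of $\varepsilon$, $t_0$ and the curve.

Let $Z$ be the tangent vector of the curve. By Lemma \ref{lem42}, $Z^0/s\to\Pi\Psi_U(t_0)Z$ as $s\to0$, so \eqref{Qlow} holds for this limit. Since $m(t_0)\cdot\bar m\neq0$, the projection $\Pi$ maps $\X_{U(t_0)}$ onto $\X_{\bar U}$. By Lemmas \ref{lem71} and \ref{lem72}, the limits are therefore dense in $\X_{\bar U}$. Thus \eqref{Qlow} holds on all of $\X_{\bar U}$. Letting $\varepsilon\to0$, we conclude that $Q\geqslant0$. For $\alpha\perp\bar m$ and $Z=(D\xi^*(\bar m)\alpha,\alpha)$, we have $Q(Z)=\frac12\mathsf h\alpha\cdot\alpha$. Hence $\mathsf h\geqslant0$.
\end{proof}

We can now finish the proof. By Lemma \ref{lem43}(3), the function $\sH_\infty$ takes finitely many values on $\cM$. It is upper semicontinuous, because it is the infimum over $t$ of the functions $U^0\mapsto\sH(U(t))$, which are continuous by \eqref{lip}.

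Let $\mathcal O\subset\cM$ be the open set on which $\sH_\infty$ is locally constant. In any nonempty open subset of $\cM$, take a point where $\sH_\infty$ attains its least value on that subset. By upper semicontinuity and finiteness, $\sH_\infty$ is constant near this point. Hence $\mathcal O$ is dense. For data in $\mathcal O$, Proposition \ref{pro71} and Lemma \ref{lem43}(4) show that $j$ is the largest eigenvalue of $\sJ(\eta^\infty)$. This proves Theorem \ref{thm3}.

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

\begin{lem}[see \cite{AF,Mc,DL}]\label{A1}
Korn's inequality $\|\varphi\|_1\lesssim\|\sym\nabla\varphi\|_0$ holds on $X^1$, and
\begin{equation}\label{agmon}
\|\nabla\varphi\|_\infty\lesssim\|\varphi\|_0^{1/6}\|\varphi\|_3^{5/6}.
\end{equation}
There is a linear extension operator $\mathfrak E$ which is bounded from $H^k(\Omega)$ to $H^k(\R^3)$ for all $k\geqslant0$. If $\varphi\in L^2(0,T;H^3)$ and $\varphi_t\in L^2(0,T;H^1)$, then $\varphi\in C([0,T];H^2)$ and
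\begin{equation}\label{trace}
\sup_t\|\varphi\|_2^2\lesssim\|\varphi(0)\|_2^2+\|\varphi\|_{L^2(H^3)}\|\varphi_t\|_{L^2(H^1)} .
\end{equation}
\end{lem}

\begin{lem}\label{A2}
For $k=2,3$ and $\operatorname{Re}\lambda\geqslant0$, the operators $\mathcal B$ and $\mathcal A+\lambda\mathcal B$ are isomorphisms from $X^k$ onto $Y^k$ (complexified if $\lambda\notin\R$).
\end{lem}
\begin{proof}
By Korn's inequality, the real parts of the corresponding forms are coercive on $X^1$. The Lax--Milgram theorem gives a unique weak solution. It solves a traction problem with interior data in $H^{k-2}(\Omega)$ and boundary data in $H^{k-3/2}(\partial\Omega)$. Weak solutions of such Neumann problems, for systems coercive on $H^1$, belong to $H^k$ with the natural estimate \cite[Theorem 4.18]{Mc}.
\end{proof}

\begin{lem}[\L ojasiewicz \cite{Lo}]\label{A3}
A real-analytic function $f$ on a compact analytic Riemannian manifold has finitely many critical values. For each critical value $f_c$ there are $\vartheta\in(0,1/2]$ and $C_*$ such that $|f-f_c|^{1-\vartheta}\leqslant C_*|\nabla f|$ wherever $|f-f_c|$ is sufficiently small.
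\end{lem}

\begin{lem}\label{A4}
Let $\X_+\subset\X\subset\X_-$ be a Gelfand triple of separable Hilbert spaces. Let $\mathbf B(t)$ be a bounded measurable family of symmetric forms on $\X_+$ such that $\mathbf B+1$ is uniformly coercive. Let $\mathbf C(t)\in\mathcal L(\X_+,\X)$ and $\tilde{\mathbf C}(t)\in\mathcal L(\X,\X_-)$ be measurable, with norms bounded by $k\in L^2(0,T)$.
\begin{enumerate}
\item[(1)] For $Z(0)\in\X$ and $\mathbf f\in L^2(0,T;\X_-)$, the equation $Z_t+\mathbf BZ=(\mathbf C+\tilde{\mathbf C})Z+\mathbf f$ has a unique solution in $C([0,T];\X)\cap L^2(0,T;\X_+)$. Its norm is at most $C_*(\|Z(0)\|_\X+\|\mathbf f\|_{L^2(\X_-)})$, where $C_*$ depends on $T$, $\|k\|_{L^2}$ and the coercivity constant.
\item[(2)] If in addition $\tilde{\mathbf C}=0$, $\mathbf f=0$, $\mathbf B\in H^1(0,T;\mathcal L(\X_+,\X_-))$ and $Z(T)=0$, then $Z\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
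Part (1) is Lions' theorem, obtained by Galerkin's method and Gronwall's inequality \cite[Chapter XVIII]{DL}. Part (2) is the backward uniqueness argument of \cite{LiM,BT}, which we recall.

Adding the identity to $\mathbf B$ and $\mathbf C$, we may assume that $\mathbf B$ is coercive. If $Z\not\equiv0$, there is $t_0<T$ with $0\neq Z(t_0)\in\X_+$. Let $Z_n$ be Galerkin approximations on $[t_0,T]$ with $Z_n(t_0)\to Z(t_0)$ in $\X_+$. They solve $Z_n'+\mathbf B_nZ_n=f_n$, where $\|f_n\|_\X\leqslant k\|Z_n\|_{\X_+}$, and they never vanish. The quotient $q:=\langle\mathbf BZ_n,Z_n\rangle/\|Z_n\|_\X^2$ satisfies
$$\|Z_n\|_\X^2\,q'=\langle\mathbf B'Z_n,Z_n\rangle-2\|\mathbf B_nZ_n-qZ_n\|_\X^2+2(f_n,\mathbf B_nZ_n-qZ_n)_\X .$$
Hence $q'\leqslant C_*(\|\mathbf B'\|+k^2)q$, and $q$ is bounded independently of $n$. Since
$$(\log\|Z_n\|_\X)'\geqslant-q-C_*k\sqrt q,$$
the norms $\|Z_n(T)\|_\X$ are bounded below by a positive constant. On the other hand, weak convergence and the energy identities, weighted by $\exp(-C_*\int_{t_0}^tk^2\,\dd\tau)$, give $Z_n(T)\to Z(T)$ strongly in $\X$. This contradicts $Z(T)=0$.
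\end{proof}

\end{document}
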